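# Decoding tensor codes by detection and erasure: a short proof of the Byrne–Couvreur–François theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byrne, Couvreur and François decode tensor products of Gabidulin codes with a multivariate key equation. They prove that its solutions factor, and then give an algorithm to factor them. We give short, self-contained proofs of both their key-equation theorem and their decoding guarantee, for all tensor orders they consider. The first follows by looking at a single line of the array. The second needs no key equation: one kernel computation locates the error, and one linear system removes it. This decoder works for any linear rank-metric component code of distance $d$. It raises the guaranteed tensor-rank radius from $\lfloor (d-1)/2\rfloor$ to $d-1$.

## 1. Setting and known results

Let $K=\mathbb F_q$ and $L=\mathbb F_{q^n}$. The *rank* $\operatorname{rk}v$ of $v\in L^n$ is the dimension of the $K$-span of its entries. Equivalently, it is the rank of the $K$-linear map $x\mapsto x\cdot v$ on $K^n$.

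Fix $m\ge2$, and consider arrays $T=(T[i_1,\dots,i_m])$ over $L$ with indices in $\{1,\dots,n\}$. These are tensors of order $m+1$ over $K$.

- A *$j$-line* of $T$ is a vector obtained by fixing every index except $i_j$.
- A *$j$-slice* is an array obtained by fixing only $i_j$.
- For $1\le j\le m$, $s_j(T)$ is the dimension of the $K$-span of the $j$-slices.
- $s_0(T)$ is the dimension of the $K$-span of the entries.
- The *tensor rank* of $T$ is the least number of arrays $(\gamma\,u_1[i_1]\cdots u_m[i_m])$, with $\gamma\in L$ and $u_j\in K^n$, that sum to $T$.

In the notation of [1], $s_j=\mathrm w_{\mathrm{ss}_j}$ and $s_0=\mathrm w_{\mathrm{fs}_{m+1}}$.

Let $P_\nu$ be the $L$-span of the monomials $X_1^{q^{a_1}}\cdots X_m^{q^{a_m}}$ with $0\le a_j\le\nu$. Its elements define $K$-multilinear maps $L^m\to L$. Fix a $K$-basis $\alpha_1,\dots,\alpha_n$ of $L$, and put
$$(\operatorname{ev}F)[i_1,\dots,i_m]=F(\alpha_{i_1},\dots,\alpha_{i_m}).$$
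The code to be decoded is $\operatorname{ev}P_\mu$.

A *$q$-polynomial of $q$-degree at most $t$* is a polynomial $V=\sum_{\ell=0}^t v_\ell Z^{q^\ell}$ over $L$. It is $K$-linear on $L$, and we apply it to arrays entrywise. For a received array $R$, the *key equation* of [1] is
$$V(R)=\operatorname{ev}N. \tag{KE$_t$}$$
The unknown $V$ has $q$-degree at most $t$. The unknown $N\in P_{\mu+t}$ may use only the monomials whose vectors $(a_1,\dots,a_m)$ lie in $\bigcup_{\ell=0}^{t}\{\ell,\dots,\ell+\mu\}^m$.

The main result of [1] is the following.

**Theorem (Byrne–Couvreur–François).** *Let $0\le\mu\le n-2$ and $d=n-\mu$. Let $R=\operatorname{ev}f+E$ with $f\in P_\mu$, and put $\sigma=\min_{1\le j\le m}s_j(E)$.*

**(a)** *If $\sigma\le\Theta\le d-2$ and $t=d-1-\Theta$, then every solution of* (KE$_t$) *satisfies $N=V\circ f$.*

**(b)** *If $s_0(E)+\sigma\le d-1$, then $\operatorname{ev}f$ can be computed from $R$ with $O(n^{3m+3})$ operations in $K$. In particular, every error of tensor rank at most $\lfloor(d-1)/2\rfloor$ can be corrected.*

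Part (a) is Theorem 4.9 of [1] for $m=2$, and Theorem 6.5 in general. Part (b) collects Corollaries 4.10, 4.11, 5.7, 6.6 and 6.8, with the costs from §§5.3 and 6.3.

The only proofs we know are those in [1]. That paper also shows that an error as in (b) can be corrected by running a Gabidulin decoder on every line in a suitable direction (Proposition 5.5). For tensor-rank radii beyond $\lfloor(d-1)/2\rfloor$, it gives heuristic and probabilistic methods with no worst-case guarantee (§§4.4, 4.5 and 5.4).

Earlier, Roth [2] introduced the tensor codes that [1] generalises, and gave decoders for tensor ranks one and two. Forbes and Shpilka [3] constructed different tensor codes which, for fixed order, are decodable in polynomial time up to a prescribed rank.

## 2. What is new

We prove a stronger form of each part. Neither proof uses the other, or any result of [1].

**Theorem 1.** *Let $R=\operatorname{ev}f+E$ with $f\in P_\mu$. Suppose that, for some $j$, every $j$-line of $E$ has rank less than $n-\mu-t$. If $V$ has $q$-degree at most $t$, $N\in P_{\mu+t}$ and $V(R)=\operatorname{ev}N$, then $N=V\circ f$.*

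For a linear code $G\subseteq L^n$, let $G^{(m)}$ be the space of $m$-index arrays all of whose lines lie in $G$.

**Theorem 2.** *Let $G\subseteq L^n$ be any $L$-linear code, given by a parity-check matrix, whose nonzero words have rank at least $d$. Let $R=C+E$ with $C\in G^{(m)}$. Suppose that at least two of $s_0(E),\dots,s_m(E)$ are less than $d$. Then Gaussian elimination recovers $C$ from $R$, using $O(n^{m+3})$ operations in $K$ for fixed $m$. In particular, every error of tensor rank at most $d-1$ can be corrected.*

Thus (b) requires the sum of two weights to be less than $d$, while Theorem 2 requires this only of each weight separately.

**Credit.** The residual $N-V\circ f$ is the usual Welch–Berlekamp device. It is used in [1], and the one-variable argument to which we reduce Theorem 1 is Loidreau's [4]. Theorem 2 carries a classical Hamming-metric method for product codes over to the rank metric: detect the corrupted rows, then treat them as erasures in the columns (see, for example, [5]). Our step is to test all $K$-linear combinations of the rows at once.

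Rank-erasure decoding by linear algebra is standard. Puchinger, Renner and Wachter-Zeh [6], following Metzner and Kapturowski, also use it after recovering an error support, for arbitrary interleaved codes. They find the support differently, and their guarantee assumes a full-rank condition on the error over $L$. We need no such condition.

## 3. Proofs

### 3.1 Three elementary observations

These are known, and versions of them appear in [1].

**(O1)** *Every $j$-line $v$ of $T$ satisfies $\operatorname{rk}v\le\min\{s_0(T),s_j(T)\}$.*

The entries of $v$ are entries of $T$. They are also the images of the $j$-slices under one coordinate projection.

**(O2)** *Let $G_\nu$ be the Gabidulin code [7], consisting of the vectors $(g(\alpha_1),\dots,g(\alpha_n))$ with $g$ of $q$-degree at most $\nu$. Its nonzero words have rank at least $n-\nu$, and $\operatorname{ev}P_\nu\subseteq G_\nu^{(m)}$.*

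The entries of such a vector span the image of $g$, and a nonzero $g$ has at most $q^\nu$ roots. For the inclusion, fix all variables but one.

**(O3)** *Each of $s_0(T),\dots,s_m(T)$ is at most the tensor rank of $T$.*

Each is subadditive, and is at most $1$ on an array of tensor rank one.

### 3.2 Proof of Theorem 1

Put $D=N-V\circ f$. Raising $f$ to the power $q^\ell$ adds $\ell$ to each $a_1,\dots,a_m$, so $D\in P_{\mu+t}$. Since $V$ is additive, $\operatorname{ev}D=V(E)$.

Suppose $D\ne0$. The hypothesis forces $\mu+t<n$, so $D$ has degree less than $|L|$ in each variable and is a nonzero function on $L^m$. As it is $K$-multilinear, $\operatorname{ev}D\neq0$. Take a nonzero $j$-line of $\operatorname{ev}D$. It equals $V(e)$ for a $j$-line $e$ of $E$. By (O2) and the $K$-linearity of $V$,
$$n-\mu-t\ \le\ \operatorname{rk}V(e)\ \le\ \operatorname{rk}e\ <\ n-\mu-t,$$
a contradiction. ∎

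### 3.3 Proof of Theorem 2

For $x\in K^n$, let $x*_jT$ be the linear combination of the $j$-slices of $T$ with coefficients $x$. Its entries are the products $x\cdot v$, where $v$ runs over the $j$-lines of $T$. The remaining $m-1$ directions keep their labels. For a matrix, $x*_1T=xT$ and $x*_2T=Tx^{\top}$.

**The decoder.**

1. *Detect.* For each $1\le j\le m$, compute the $K$-space
$$A_j=\{x\in K^n:\ x*_jR\in G^{(m-1)}\}.$$
Choose $j$ with $\dim A_j$ largest.
2. *Fill in the erasures.* Replace each $j$-line $r$ of $R$ by the word $c\in G$ that satisfies $x\cdot c=x\cdot r$ for all $x\in A_j$.

**Step 1 locates the error.** We claim that, for every $j$,
$$A_j=\{x\in K^n:\ x*_jE=0\}. \tag{1}$$
Put $T=x*_jE$. The $j$-slices of $C$ lie in $G^{(m-1)}$, so $x\in A_j$ if and only if $T\in G^{(m-1)}$.

By hypothesis, $s_k(E)<d$ for some $k\ne j$. If $k=0$, the entries of $T$ lie in the $K$-span of those of $E$. If $k\ge1$, the $k$-slices of $T$ are the images of those of $E$ under a single $K$-linear map. In both cases $s_k(T)<d$.

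By (O1), there is a direction in which every line of $T$ has rank less than $d$. Such a line lies in $G$ only if it is zero. Hence $T\in G^{(m-1)}$ if and only if $T=0$, which proves (1).

**Step 2 removes it.** By (1), $\dim A_j=n-s_j(E)$. At least one of the two small weights has a positive index, so the chosen $j$ has $\dim A_j>n-d$.

By (1) again, each $j$-line of $C$ solves the corresponding system in Step 2. The difference $v\in G$ of two solutions satisfies $x\cdot v=0$ for all $x\in A_j$. Therefore
$$\operatorname{rk}v\le n-\dim A_j<d,$$
and $v=0$. The output is $C$. The statement about tensor rank follows from (O3).

**Cost.** Let $H$ be a parity-check matrix of $G$ with at most $n$ rows. The syndrome of a slice is the list of vectors $Hv^\top$ over all its lines $v$. Computing the syndromes of all slices takes $O(n^{m+1})$ operations in $L$.

The space $A_j$ consists of the $K$-linear relations among the syndromes of the $n$ $j$-slices. It is thus the left kernel of an $n\times O(n^m)$ matrix over $K$, and is found in $O(n^{m+2})$ operations in $K$.

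Let the rows of $B$ be a basis of $A_j$. Step 2 solves $Hc^\top=0$, $Bc^\top=Br^\top$. This is one system of size at most $2n\times n$ with $n^{m-1}$ right-hand sides, so it takes $O(n^{m+1})$ operations in $L$. In a polynomial basis, an operation in $L$ costs $O(n^2)$ operations in $K$. The total is $O(n^{m+3})$. ∎

### 3.4 Deduction of the Byrne–Couvreur–François theorem

For (a), choose $j$ with $s_j(E)\le\Theta$. By (O1), every $j$-line of $E$ has rank at most $\Theta=n-\mu-t-1$. Apply Theorem 1.

For (b), the hypothesis gives $s_0(E)<d$ and $\sigma<d$. By (O2), Theorem 2 applies with $G=G_\mu$. ∎

## 4. Comparison of the proofs

**Part (a).** The proof in [1] studies the radical of the whole multilinear map $D$. It identifies the radical with the kernel of a flattening of $V(E)$, which bounds its dimension from below. It then expands $D$ in the other variables, shows that the radical is the common kernel of the coefficient polynomials (Proposition 3.17), and deduces an upper bound (Corollary 3.18).

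Choosing one nonzero line removes the radical and both auxiliary results. It also weakens the hypothesis. For example, the identity matrix has $s_1=s_2=n$, yet all its lines have rank one.

**Part (b).** The larger saving is here. The proof in [1] needs:

- part (a);
- an annihilator polynomial for the error;
- an analysis of the least admissible $t$ (Corollary 4.11);
- a multivariate division algorithm (§4.2 and Appendix B).

The alternative route through Proposition 5.5 needs an error-correcting algorithm for Gabidulin codes, together with its correctness proof. Section 3.3 uses none of these. It involves no polynomials, and it uses only the linearity and minimum distance of $G$.

| | Key-equation decoder of [1] | Theorem 2 |
|---|---|---|
| Component code | Gabidulin | any linear code |
| Error condition | $s_0+\min_{j\ge1}s_j<d$ | two of $s_0,\dots,s_m$ are less than $d$ |
| Tensor-rank radius | $\lfloor(d-1)/2\rfloor$ | $d-1$ |
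| Stated cost over $K$ | $O(n^{3m+3})$ | $O(n^{m+3})$ |

The line-by-line decoders of [1], including the two-pass decoder of its Theorem 4.2, are a separate result that we do not replace. They have a lower stated cost, and they correct some errors of large tensor rank that Theorem 2 does not cover.

## 5. Two complements

Neither is needed for the proofs above.

### 5.1 The key-equation decoder

Theorem 1 also gives the statements about (KE$_t$) in Corollaries 4.10, 4.11 and 6.6 of [1].

**Corollary 3.** *Assume the hypothesis of* (b), *and put $w=s_0(E)$. Then* (KE$_t$) *has a nonzero solution if and only if $t\ge w$. For $t=w$, every solution satisfies $N=V\circ f$.*

*Proof.* For $V$ of $q$-degree at most $w$, the condition $V(E)=0$ amounts to $w$ homogeneous linear equations in $w+1$ coefficients. A nonzero solution $V$ gives the solution $(V,V\circ f)$ of (KE$_t$) for every $t\ge w$.

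For $t\le w$ we have $\sigma<d-t$. By (O1) and Theorem 1, every solution has $N=V\circ f$, and hence $V(E)=0$. So $V$ has at least $q^w$ roots. If $t<w$, this forces $V=0$ and then $N=0$. ∎

### 5.2 The radius cannot be improved in general

For $m=2$, Corollary 3.35 of [1] gives the lower bound $2d-1$ for the minimum tensor-rank distance of $\operatorname{ev}P_\mu$. Theorem 2 reaches the corresponding unique-decoding radius. The classical method of multiplying polynomials by evaluation and interpolation (see [8]) shows that this is optimal over large fields.

**Proposition 4.** *Let $m=2$, $0\le\mu<n$, $d=n-\mu$ and $q\ge2d-1$. No decoder for $\operatorname{ev}P_\mu$ corrects every error of tensor rank at most $d$.*

*Proof.* Write $L=K(\theta)$, and let $U$ be the $K$-span of $1,\theta,\dots,\theta^{d-1}$. Since
$$\dim_KG_\mu+\dim_KU^n=n(\mu+1)+nd>n^2,$$
there is a nonzero $c\in G_\mu\cap U^n$. Write $c_a=g(\alpha_a)=p_a(\theta)$, where $g$ has $q$-degree at most $\mu$ and each $p_a\in K[Z]$ has degree less than $d$. The matrix $C=(c_ac_b)=\operatorname{ev}\big(g(X_1)g(X_2)\big)$ is a nonzero codeword.

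Choose distinct $z_1,\dots,z_{2d-1}\in K$, with Lagrange polynomials $\lambda_1,\dots,\lambda_{2d-1}$. Since $\deg(p_ap_b)\le2d-2$,
$$C[a,b]=\sum_{h=1}^{2d-1}\lambda_h(\theta)\,p_a(z_h)\,p_b(z_h).$$
This writes $C$ as a sum of $2d-1$ arrays of tensor rank at most one. The sum of the first $d$ is within tensor-rank distance $d$ of both $0$ and $C$. ∎

We make no optimality claim for $m\ge3$ or for smaller fields.
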